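\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\rd{\mathrm{d}}
\newcommand\bd{\mathbf{d}}
\newcommand\te{\text{TE}}
\newcommand\tm{\text{TM}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Retarded Casimir-Polder force on an atom near the edge of a sheet of arbitrary conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact energy shift of a ground-state atom near a semi-infinite sheet with an arbitrary frequency-dependent conductivity. The sheet may be free, or lie on or above any planar multilayer. The result is an explicit quadrature that holds at all distances and for all orientations of the dipole. For a good conductor we show that the edge enhances the correction to the perfect-reflector shift by a logarithm, whose coefficient we find in closed form. For a free sheet we prove that the critical ratio of parallel to normal polarizability for the onset of repulsion lies between $1/11$ and $1$, whatever the conductivity and the distance from the edge.
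\end{abstract}

\maketitle

\section{INTRODUCTION}

The conductors used to trap atoms near surfaces are often thin films. They have edges, they rest on a substrate or overhang one, and they reflect imperfectly. Far from an edge the Casimir-Polder force \cite{CP} follows from plane-wave reflection coefficients, so that the material and the substrate are easily included. Close to the edge of a conducting film, exact calculations have relied on perfect reflection.

Brevik, Lygren, and Marachevsky \cite{Brevik} found the potential near a perfectly conducting wedge in the extreme retarded limit. Eberlein and Zietal solved the perfectly reflecting half-plane, first in electrostatics \cite{EZ07} and then at all distances \cite{EZ09}. They later added a dielectric substrate, but without retardation \cite{EZ12}. Interest in edges grew when Levin et al.\ \cite{Levin} showed that an aperture can repel an anisotropic particle. Milton et al.\ \cite{Milton} found that a single half-plane does so too. For a perfect conductor in the retarded limit, the ratio of the polarizabilities parallel and normal to the sheet must be below $1/4$.

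Edges of other materials have been treated by pairwise summation for dilute dielectrics \cite{Shajesh}, by multiple-scattering expansions \cite{Emig}, and numerically \cite{Kristensen}. We know of no exact retarded potential for a half-plane of finite conductivity, or for a half-plane on a dielectric substrate.

More is known in classical electrodynamics. Imperfectly conducting half-planes are a standard application of the Wiener-Hopf method \cite{Senior,Daniele}, which Margetis \cite{Margetis} has used to find the retarded edge plasmons of an isotropic sheet. From that literature we take the idea of factorizing the transverse electric (TE) and transverse magnetic (TM) kernels separately and then removing a spurious pole. Our reduction of the Green's function to two edge fields is an analogue of the embedding formulae of diffraction theory \cite{Craster}.

In this paper we extend the half-plane result of Ref.~\cite{EZ09} to any local, isotropic sheet conductivity and any layered substrate. The general solution is Eq.~(\ref{main}) with Eq.~(\ref{u}). For a free sheet we then derive the leading effect of finite conductivity, Eqs.~(\ref{plasma})--(\ref{ohmic}), and bounds on the threshold for repulsion that are independent of material and distance, Eq.~(\ref{bounds}).

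\section{FIELD RESPONSE AND THE ENERGY SHIFT}

We set $\hbar$, $\varepsilon_0$, and the speed of light to unity. The sheet occupies $y=0$, $x>0$, with its edge along the $z$ axis. A passive substrate made of isotropic plane layers fills $y<-h$, where $h\ge0$. The atom is at $(x,y,0)=(\rho\cos\phi,\rho\sin\phi,0)$, anywhere in the remaining vacuum.

To second order in the dipole coupling the ground-state shift is \cite{Wylie}
\begin{equation}
\Delta W=-\frac1{2\pi}\int_0^\infty\!\rd\xi\;\mathrm{tr}\big[\boldsymbol\alpha(i\xi)\,(\Gamma_{\rm sub}+\Gamma)\big],\qquad
\boldsymbol\alpha(i\xi)=\sum_j\frac{2E_j\,\bd_j\bd_j}{E_j^2+\xi^2}.
\label{shift}
\end{equation}
Here $E_j$ are the transition energies and $\bd_j$ the dipole matrix elements, which we take to be real. A classical dipole $\bd$ of frequency $i\xi$ receives the scattered field $(\Gamma_{\rm sub}+\Gamma)\bd$ at its own position. The term $\Gamma_{\rm sub}$ is the known response of the substrate alone, and our task is to find $\Gamma$. At a temperature $T\ll E_j$ the integral is replaced by the usual sum over Matsubara frequencies.

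In the normalization of Ref.~\cite{EZ09}, the sheet contributes $-(4\pi)^{-1}\sum_j\Xi(\bd_j,E_j)$ to the shift, where
\begin{equation}
\Xi(\bd,E)=4\int_0^\infty\!\rd\xi\,\frac{E}{E^2+\xi^2}\;\bd\cdot\Gamma\bd .
\label{Xi}
\end{equation}
For unit dipoles along the cylindrical axes we write $\Xi_\rho$, $\Xi_\phi$, and $\Xi_z$.

On the plane of the sheet we expand all fields in waves $e^{i(kx'+\kappa z')}$ and put
\begin{equation}
q^2=k^2+\kappa^2,\qquad p^2=\kappa^2+\xi^2,\qquad\gamma^2=k^2+p^2 .
\end{equation}
A tangential vector is represented by the column $(v_x,iv_z)^T$. With
\begin{equation}
S(t)=\begin{pmatrix}\kappa&t\\ t&\kappa\end{pmatrix},
\end{equation}
the unitary matrix $S(ik)/q$ converts this column into its TE and TM amplitudes. Reflection at the substrate multiplies the two amplitudes of the electric field by $r_\te$ and $-r_\tm$. These coefficients are real functions of $q$ and $\xi$ with modulus at most one.

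In free space the dipole generates the field $(\nabla'\nabla'-\xi^2)\cdot\bd\,G$, where $G$ has the transform $e^{-ikx-\gamma|y'-y|}/2\gamma$. Let $f$ be the tangential field at $y'=0$ when the substrate is present but the sheet is not. Adding the direct and reflected waves gives $S(ik)\tilde f=e^{-ikx}(f_\te,f_\tm)^T$, with
\begin{align}
f_\te&=-\frac{\xi^2}{2\gamma}(\kappa d_x-kd_z)\big[e^{-\gamma|y|}+r_\te e^{-\gamma(y+2h)}\big],\label{fte}\\
f_\tm&=-\frac{i\gamma}2(kd_x+\kappa d_z)\big[e^{-\gamma|y|}-r_\tm e^{-\gamma(y+2h)}\big]
-\frac{q^2}2d_y\big[\mathrm{sgn}(y)\,e^{-\gamma|y|}-r_\tm e^{-\gamma(y+2h)}\big].\label{ftm}
\end{align}

The sheet acquires a tangential polarization $P=(\sigma/\xi)E_\parallel$, where $\sigma=\sigma(i\xi)>0$ is its conductivity. We define
\begin{equation}
m(\xi)=2\xi/\sigma(i\xi),
\end{equation}
so that a perfect reflector is the limit $m\to0$. For a passive sheet the Kramers-Kronig relation makes $\sigma/\xi$ a positive superposition of the functions $1/(\omega^2+\xi^2)$. Hence $m(\xi)$ is nondecreasing.

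The field generated by $P$ follows from Eqs.~(\ref{fte}) and (\ref{ftm}) with $y=0$ and $d_y=0$. Thus $P$ vanishes for $x'<0$ and satisfies $MP=2f$ for $x'>0$, where $M$ acts in Fourier space as
\begin{gather}
M(k)=q^{-2}S(-ik)\diag(a,b)\,S(ik),\\
a(k)=m+\frac{\xi^2}\gamma\big(1+r_\te e^{-2\gamma h}\big),\qquad
b(k)=m+\gamma\big(1-r_\tm e^{-2\gamma h}\big).\label{ab}
\end{gather}
At fixed $\kappa$ we use the scalar product $(P',P)=\int\rd x'\,P'^\dagger P$. The edge condition is that the energy $(P,MP)$ be finite. The equation for $P$ then reads
\begin{equation}
(P',MP)=2(P',f)
\label{weak}
\end{equation}
for all $P'$ of finite energy on the sheet. Its solution is unique because $M\ge m>0$. Reciprocity and the reality of the fields give
\begin{equation}
\bd\cdot\Gamma\bd=\frac1\pi\int_0^\infty\!\rd\kappa\,(f,P).
\label{recip}
\end{equation}

\section{ENERGY SHIFT NEAR A SEMI-INFINITE SHEET OVER A LAYERED SUBSTRATE}

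Fix $\xi,\kappa>0$. For $\mathrm{Re}\,t>0$ we introduce the scalar factors
\begin{equation}
A(t)=\exp\left[\frac t\pi\int_0^\infty\frac{\ln a(k)}{k^2+t^2}\,\rd k\right],\qquad
B(t)=\exp\left[\frac t\pi\int_0^\infty\frac{\ln b(k)}{k^2+t^2}\,\rd k\right].
\label{AB}
\end{equation}
They are analytic, and $\ln|A|$ is the Poisson integral of $\frac12\ln a$. Therefore $|A(\pm ik)|^2=a(k)$ and $\sqrt m\le|A(t)|\le{\rm const}\,|1+t|$. The same holds for $B$ and $b$.

The edge couples the two polarizations through the numbers
\begin{equation}
\mu=\frac{B(\kappa)^2-A(\kappa)^2}{B(\kappa)^2+A(\kappa)^2},\qquad
\lambda=\frac{2A(\kappa)B(\kappa)}{B(\kappa)^2+A(\kappa)^2},
\label{mu}
\end{equation}
which satisfy $\mu^2+\lambda^2=1$. Consider the matrix
\begin{equation}
H(t)=\frac1{\kappa^2-t^2}
\begin{pmatrix}\lambda\kappa&t+\mu\kappa\\ t-\mu\kappa&\lambda\kappa\end{pmatrix}
\begin{pmatrix}1/A(t)&0\\0&1/B(t)\end{pmatrix}S(-t).
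\label{H}
\end{equation}
We need three of its properties.

First, the pole at $t=\kappa$ cancels. The range of $S(-\kappa)$ is spanned by $(1,-1)^T$. At $t=\kappa$ the other two matrices send this vector to
\[
\kappa\left(\frac\lambda{A}-\frac{1+\mu}{B},\;\frac{1-\mu}{A}-\frac\lambda{B}\right)^T,
\]
which is zero by Eq.~(\ref{mu}). So $H$ is analytic and bounded for $\mathrm{Re}\,t>0$.

Second, $\det H=1/(AB)$. Hence $H^{-1}$ is also analytic there, and is $O(1+|t|)$.

Third, at $t=-ik$ the first and last matrices in Eq.~(\ref{H}) are each $q$ times a unitary matrix. It follows that
\begin{equation}
H(-ik)^\dagger H(-ik)=M(k)^{-1},\qquad H(-ik)^\dagger=H(ik)^T .
\label{fact}
\end{equation}

We now substitute $\tilde P=H(ik)^T\tilde w$, which turns the energy $(P,MP)$ into $(w,w)$. By the Paley-Wiener theorem, multiplication by a bounded analytic function of $t=ik$ in the right half-plane preserves $L^2(0,\infty)$. Every $w\in L^2(0,\infty)$ therefore gives an admissible $P$. Conversely, let $P$ be admissible. Then $w$ is square integrable, and by the second property $\tilde w/(1+i\epsilon k)$ is the transform of a function in $L^2(0,\infty)$ for each $\epsilon>0$. Letting $\epsilon\to0$ shows that $w\in L^2(0,\infty)$.

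Equation (\ref{weak}) is thus equivalent to $(w',w)=2(w',g)$ for all $w'\in L^2(0,\infty)$, where $\tilde g=H(-ik)\tilde f$. Its solution is $w=2g$ on $x'>0$, and so
\[
(f,P)=2\int_0^\infty|g(x')|^2\,\rd x' .
\]
The coordinate $x$ enters $\tilde g$ only through the factor $e^{-ikx}$, so that $g(x')=u(x-x',y)$ for some function $u$. Inserting this into Eq.~(\ref{recip}), we arrive at our main result,
\begin{equation}
\boxed{\;\bd\cdot\Gamma\bd=\frac2\pi\int_0^\infty\!\rd\kappa\int_{-\infty}^x\!\rd x'\,|u(x',y)|^2\;}
\label{main}
\end{equation}
with the two-component edge field
\begin{equation}
u(x,y)=\int_{-\infty}^\infty\frac{\rd k}{2\pi}\,\frac{e^{-ikx}}{q^2}
\begin{pmatrix}\lambda\kappa&\mu\kappa-ik\\-\mu\kappa-ik&\lambda\kappa\end{pmatrix}
\begin{pmatrix}f_\te/A(-ik)\\ f_\tm/B(-ik)\end{pmatrix}.
\label{u}
\end{equation}
The $k$ integral converges exponentially for $y\ne0$, and points with $y=0$, $x<0$ are reached by continuity. No expansion in the conductivity, the substrate response, or the distance has been made.

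The lateral force needs one integration fewer,
\begin{equation}
F_x=\frac2{\pi^2}\sum_j\int_0^\infty\!\frac{E_j\,\rd\xi}{E_j^2+\xi^2}\int_0^\infty\!\rd\kappa\,|u(x,y)|^2_{\bd=\bd_j}.
\end{equation}
Its integrand is a sum of two squares, so it never points away from the side covered by the sheet.

\subsection{Asymptotic regimes}

\subsubsection{Far from the edge}
As $x\to-\infty$ the contribution of the sheet vanishes. As $x\to+\infty$, Parseval's theorem gives
\begin{equation}
\bd\cdot\Gamma\bd\to\int\frac{\rd k\,\rd\kappa}{(2\pi)^2}\,\frac2{q^2}\left(\frac{|f_\te|^2}a+\frac{|f_\tm|^2}b\right).
\end{equation}
This is the response of an infinite sheet, for which $P=2M^{-1}f$. At fixed height the shift passes monotonically from one planar value to the other.

\subsubsection{Weakly polarizable sheet}
For $m\to\infty$ we have $\mu\to0$ and $\sqrt m\,H\to1$. Equation (\ref{main}) becomes $(\sigma/\xi)\int_{\rm sheet}|f|^2$, which is pairwise summation.

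\subsubsection{Non-retarded limit on a dielectric}
Let the film lie on a half-space of permittivity $\varepsilon(i\xi)$, and put $\gamma_1^2=q^2+\varepsilon\xi^2$. Then
\begin{equation}
a=m+\frac{2\xi^2}{\gamma+\gamma_1},\qquad b=m+\frac{2\gamma\gamma_1}{\gamma_1+\varepsilon\gamma}.
\end{equation}
The half-plane problem of Ref.~\cite{EZ12} is the limit $m\to0$ followed by $\xi\to0$. In this limit $f_\te/A\to0$ and $\mu\to1$, while $b$ and $f_\tm$ are $2/(\varepsilon+1)$ times their values without the substrate. So $\Gamma$ is $2/(\varepsilon+1)$ times that of the free half-plane.

\section{ENERGY SHIFT NEAR A FREE HALF-PLANE OF FINITE CONDUCTIVITY}

From now on there is no substrate, so that $a=m+\xi^2/\gamma$ and $b=m+\gamma$. For real $t>0$, Eq.~(\ref{AB}) can be written as
\[
\ln A(t)=\frac1\pi\int_0^{\pi/2}\ln a(t\tan\omega)\,\rd\omega .
\]
Each factor therefore inherits the inequalities and monotonicity of its kernel. The factor belonging to the kernel $\gamma$ is $\sqrt{t+p}$. As $k$ grows, $b$ and $b/a$ increase and $b/\gamma$ decreases. Moreover $1\le b/a\le\gamma^2/\xi^2$. With $R=B/A$ we conclude that
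\begin{equation}
B,\quad R,\quad \sqrt{t+p}/B\quad\text{are nondecreasing in }t,
\label{mono}
\end{equation}
and that $1\le R\le(t+p)/\xi$. At $t=\kappa$ the last inequality gives
\begin{equation}
0\le\mu\le\kappa/p,\qquad\lambda\ge\xi/p .
\label{mubound}
\end{equation}

When the atom is beyond the edge, $x<0$, only real values of $t$ are needed. We put
\[
t=p\cosh\theta,\qquad\nu=p\sinh\theta,\qquad\tau=t-p,\qquad\zeta=\frac{\xi^2}{t^2-\kappa^2}=\frac{\xi^2}{\nu^2+\xi^2}.
\]
For $x'>x$ the free Green's function at fixed $\kappa$ is $(2\pi)^{-1}\int_0^\infty\rd\theta\,e^{-t(x'-x)}\cos\nu(y'-y)$. On the sheet, then, $f=(2\pi)^{-1}\int_0^\infty\rd\theta\,e^{-t(x'-x)}F$, with
\[
S(-t)F=\begin{pmatrix}-\xi^2(\kappa d_x-itd_z)\cos\nu y\\
-\nu^2(td_x-i\kappa d_z)\cos\nu y+(t^2-\kappa^2)\,\nu d_y\sin\nu y\end{pmatrix}.
\]
On $x'>0$ the operator $H(-ik)$ multiplies $e^{-tx'}$ by $H(t)$, because $[H(-ik)-H(t)]/(t+ik)$ is the transform of a function supported on $x'<0$. Hence
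\begin{equation}
u(x,y)=\int_0^\infty\frac{\rd\theta}{2\pi}\,\frac{e^{tx}}{B(t)}
\big[(d_xX-id_zZ)\cos\nu y-d_y\,\nu Y\sin\nu y\big],
\label{ureal}
\end{equation}
in terms of the two-component vectors
\begin{equation}
\begin{aligned}
Y&=(t+\mu\kappa,\ \lambda\kappa),& V&=R(t)\,(\lambda\kappa,\ t-\mu\kappa),\\
X&=(1-\zeta)\,tY+\zeta\kappa V,\qquad& Z&=(1-\zeta)\,\kappa Y+\zeta tV .
\end{aligned}
\label{XYZ}
\end{equation}
All their components are nonnegative.

\subsection{Asymptotic regimes}

In this subsection we take components along the orthonormal vectors $(\mu,\lambda)$ and $(\lambda,-\mu)$, and call those of $u$ respectively $u_E$ and $u_H$. In this basis $Y=(\mu t+\kappa,\lambda t)$ and $V=R\,(\lambda t,\kappa-\mu t)$.

\subsubsection{Perfect-reflector limit}
For $m\to0$ we have $A=\xi/\sqrt{t+p}$, $B=\sqrt{t+p}$, $\mu=\kappa/p$, and $\lambda=\xi/p$. This gives
\begin{equation}
X=\frac{t+p}p\,(\kappa t,\ \xi\tau),\qquad Y=\frac1p\big(\kappa(t+p),\ \xi t\big),\qquad Z=(t+p)\,(p,\ 0).
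\label{perfXYZ}
\end{equation}
The $\theta$ integrals are derivatives of two representations of the Bessel function $K_{1/2}$,
\begin{align*}
\psi_s&=\int_0^\infty\frac{\rd\theta}{2\pi}\sqrt{t+p}\;e^{tx}\cos\nu y=\frac{e^{-p\rho}}{2\sqrt{\pi\rho}}\sin\frac\phi2,\\
\psi_c&=\int_0^\infty\frac{\rd\theta}{2\pi}\sqrt{t-p}\;e^{tx}\sin\nu y=\frac{e^{-p\rho}}{2\sqrt{\pi\rho}}\cos\frac\phi2 .
\end{align*}
We find
\begin{equation}
u_E=\frac\kappa p(d_x\partial_x+d_y\partial_y)\psi_s-ipd_z\psi_s,\qquad
u_H=\frac\xi p(d_x\partial_y-d_y\partial_x)\psi_c .
\label{perf}
\end{equation}
These expressions hold for all $\phi$, since Eq.~(\ref{u}) is analytic in $x$ for $y\ne0$.

We can now compare with Ref.~\cite{EZ09}, using polar coordinates in the $(\kappa,\xi)$ plane. In the retarded limit $E\to\infty$ we obtain, for a fixed vector $\bd$,
\begin{equation}
\partial_x\Xi=\frac3{8\pi E\rho^5}\left[(d_\rho^2+d_z^2)\sin^2\frac\phi2+d_\phi^2\cos^2\frac\phi2-d_\rho d_\phi\sin\frac\phi2\cos\frac\phi2\right].
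\end{equation}
This is the $x$ derivative of
\begin{equation}
\Xi^{(0)}=\frac1{64\pi E\rho^4}\left[3(d_\rho^2-d_\phi^2+d_z^2)+\frac{\bd^2}{\sin^4(\phi/2)}+\frac{2\bd^2}{\sin^2(\phi/2)}\right],
\label{EZret}
\end{equation}
which is the retarded shift found there. At arbitrary $E$ we obtain, for example,
\begin{equation}
\partial_x\Xi_z=\frac{\sin^2(\phi/2)}{\pi\rho}\int_0^\infty\frac{p^3e^{-2p\rho}\,\rd p}{\sqrt{E^2+p^2}}
=\frac{3\sin^2(\phi/2)}{8\pi\rho^4}\int_0^\infty\!\rd s\,e^{-2\rho Es}\frac{2-3s^2}{(1+s^2)^{7/2}} .
\end{equation}
The second form follows from $(E^2+p^2)^{-1/2}=\int_0^\infty e^{-Es}J_0(ps)\,\rd s$. Differentiating the single integral of Ref.~\cite{EZ09} along $\phi=\pi$ gives the same expression.

\subsubsection{Good conductor}
We return to $x<0$ and introduce the screening length $\Lambda=m/\xi^2=2/(\xi\sigma)$. The kernels are then $a=(\xi^2/\gamma)(1+\Lambda\gamma)$ and $b=\gamma(1+\Lambda\xi^2/\gamma)$. A direct expansion of $\ln a$ in $\Lambda$ makes Eq.~(\ref{AB}) diverge. Instead we use
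\[
\ln(1+\Lambda\gamma)=\ln(1+\Lambda k)+\Lambda(\gamma-k)+O(\Lambda^2p^2),
\]
which is uniform in $k$, together with
\begin{gather*}
t\int_0^\infty\frac{\ln(1+\Lambda k)}{k^2+t^2}\,\rd k=\Lambda t\ln\frac e{\Lambda t}+O(\Lambda^2t^2),\\
t\int_0^\infty\frac{\gamma-k}{k^2+t^2}\,\rd k=t\ln\frac{2t}p-\nu\theta,\qquad
t\int_0^\infty\frac{\rd k}{\gamma(k^2+t^2)}=\frac\theta\nu .
\end{gather*}
The factors thus differ from those of the perfect reflector by
\begin{equation}
\delta\ln A=\frac\Lambda\pi(tL-\nu\theta),\qquad
\delta\ln B=\frac\Lambda\pi\frac{\xi^2\theta}\nu,\qquad L=\ln\frac{2e}{\Lambda p},
\label{dAB}
\end{equation}
with errors that are uniformly $O(\Lambda^2(t+p)^2)$. At $t=\kappa$ one has $\nu^2=-\xi^2$, so the terms in $\theta$ cancel from $\delta\ln R(\kappa)=-\Lambda\kappa L/\pi$. Consequently
\begin{equation}
\delta\mu=-\lambda^2\kappa\Lambda L/\pi,\qquad\delta\lambda=\lambda\mu\kappa\Lambda L/\pi .
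\label{dmu}
\end{equation}
The exact $\delta\ln A$ and $\delta\ln B$ are nonnegative, and $\mu$ and $\lambda$ have bounded derivatives with respect to $\ln R(\kappa)$. The error of linearizing Eq.~(\ref{ureal}) is therefore at most quadratic in these changes, and the factor $e^{tx}$ makes it integrable.

Consider first the terms proportional to $L$. Substitution of Eqs.~(\ref{dAB}) and (\ref{dmu}) into Eq.~(\ref{ureal}) gives
\[
\delta(u_E,u_H)=-\frac{\Lambda L}\pi(\lambda,-\mu)\,\partial_xv,\qquad
v=\lambda u_E-\mu u_H=\frac\xi p\big[\kappa(d_x\psi_s-d_y\psi_c)-ipd_z\psi_s\big].
\]
Thus $\delta|u|^2=-(\Lambda L/\pi)\,\partial_x|v|^2$, and the $x'$ integral in Eq.~(\ref{main}) is immediate. These terms contribute
\begin{equation}
\delta(\bd\cdot\Gamma\bd)=-\frac{\Lambda\xi^2}{2\pi^3\rho}\int_0^\infty\!\rd\kappa\,L\,e^{-2p\rho}
\left[\frac{\kappa^2}{p^2}d_*^2+d_z^2\sin^2\frac\phi2\right],\qquad
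d_*=d_\rho\sin\frac\phi2+d_\phi\cos\frac\phi2 .
\label{logterm}
\end{equation}
For a plasma sheet \cite{Barton}, $\Lambda$ is independent of frequency. In the retarded limit, at fixed $\pi/2<\phi\le\pi$, we then have
\begin{equation}
\Xi=\Xi^{(0)}-\frac{3\Lambda\ln(\rho/\Lambda)}{64\pi^2E\rho^5}\left[d_*^2+4d_z^2\sin^2\frac\phi2\right]+O\!\left(\frac\Lambda{E\rho^5}\right).
\label{plasma}
\end{equation}
The logarithm is due to the edge, since for an infinite sheet the first correction is simply proportional to $\Lambda$. A logarithm of the same origin appears in the low-frequency dispersion of edge plasmons \cite{Margetis}.

At $\phi=\pi$ the term of order $\Lambda$ is also elementary. In Eq.~(\ref{logterm}) the average of $L$ with the weight $p^3e^{-2p\rho}$ is $\ln(4\rho/\Lambda)+\gamma_{\rm E}-5/6$, where $\gamma_{\rm E}$ is Euler's constant. For unit dipoles along $z$ and $x$, the terms in $\theta$ in Eq.~(\ref{dAB}) change $|u|^2$ by
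\[
\frac{\Lambda\xi^2\psi_s}{\pi^2}\int_0^\infty\!\rd\theta\,\theta\nu\sqrt{t+p}\,e^{-t\rho}
\qquad\text{and}\qquad
-\frac{\Lambda\xi^2\psi_s}{2\pi^2\rho}\int_0^\infty\!\rd\theta\,\theta\sqrt{t-p}\,e^{-t\rho},
\]
respectively. After integration over $\kappa$ and $\xi$, both reduce to $\int_0^\infty\theta\sinh(\theta/2)\cosh^{-9}(\theta/2)\,\rd\theta=8/35$. They add $27$ and $-3$ times $\Lambda/(64\pi^2E\rho^6)$ to $\partial_x\Xi$. Altogether,
\begin{align}
\Xi_\rho&\simeq\frac3{32\pi E\rho^4}\left[1-\frac\Lambda{2\pi\rho}\left(\ln\frac{4\rho}\Lambda+\gamma_{\rm E}-\frac{19}{30}\right)\right],\\
\Xi_z&\simeq\frac3{32\pi E\rho^4}\left[1-\frac{2\Lambda}{\pi\rho}\left(\ln\frac{4\rho}\Lambda+\gamma_{\rm E}-\frac{77}{60}\right)\right],
\end{align}
with relative error $O\big((\Lambda/\rho)^2\ln^2(\rho/\Lambda)\big)$. By Eq.~(\ref{ureal}), $\Xi_\phi$ vanishes at $\phi=\pi$ for every conductivity.

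For an Ohmic sheet with constant $\sigma\gg1$ we have $L=\ln\sigma+\ln(e\xi/p)$. The expansion fails for $\xi<1/(\sigma\rho)$, but that range contributes only $O(1/\sigma)$. So does the quadratic error integrated over higher frequencies. In the retarded limit Eq.~(\ref{logterm}) therefore gives
\begin{equation}
\Xi=\Xi^{(0)}-\frac{\ln\sigma}{3\pi^3\sigma E\rho^4}\left[d_*^2+3d_z^2\sin^2\frac\phi2\right]+O\!\left(\frac1{\sigma E\rho^4}\right).
\label{ohmic}
\end{equation}

\subsection{Repulsion}

We now allow any passive conductivity and any distance. Let the atom be at $x<0$ and have the polarizability $\alpha(i\xi)\diag(\eta,1,\eta)$. Expanding Eq.~(\ref{ureal}) in $y$ gives
\begin{gather}
\Delta W(x,y)=\Delta W(x,0)-(\mathcal N-\eta\mathcal D)\,y^2+O(y^4),\\
(\mathcal N,\mathcal D)=\frac1{4\pi^4}\int_{-\infty}^x\!\rd x'\int_0^\infty\!\rd\xi\int_0^\infty\!\rd\kappa\;\alpha(i\xi)\,I^2\,(N,D).
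\label{ND}
\end{gather}
Here $I=\int_0^\infty\rd\theta\,\nu^2e^{tx'}/B$. With $\av{\cdot}$ denoting the average with this weight,
\begin{equation}
N=|\av Y|^2=\av t^2+2\mu\kappa\av t+\kappa^2,\qquad
D=\av{X/\nu^2}\cdot\av X+\av{Z/\nu^2}\cdot\av Z .
\end{equation}
Both are positive. Close to the plane of the sheet the atom is thus pushed away from that plane if $\eta<\eta_c$ and pulled towards it if $\eta>\eta_c$, where
\[
\eta_c=\mathcal N/\mathcal D .
\]

We shall bound the integrands of Eq.~(\ref{ND}) at each $x'$, taking $|x'|$ as the unit of length. The probability density of $\tau$ is then proportional to $\sqrt{\tau(\tau+2p)}\,e^{-\tau}/B$. By Eq.~(\ref{mono}), its ratio to $\tau^{1/2}e^{-\tau}$ is nondecreasing and its ratio to $\tau e^{-\tau}$ is nonincreasing. The average of a monotone function therefore lies between its averages in these two gamma distributions. The same is true after all three densities are multiplied by $\tau$. This yields
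\begin{equation}
\tfrac32\le\av\tau\le2,\qquad\tfrac52\av\tau\le\av{\tau^2}\le6,\qquad\av{\tau^{-1}}\le2,\qquad
\av{\nu^{-2}}\ge\int_0^\infty\frac{e^{-\tau}\rd\tau}{\tau+2p}\ge\frac1{1+2p}.
\label{moments}
\end{equation}
In particular the variance of $\tau$ is at least $\av\tau(\frac52-\av\tau)\ge1$.

\subsubsection{Upper bound}
We use the components given in Eq.~(\ref{XYZ}). Since $t\ge\kappa$, we have
\[
R(t)\ge R(\kappa)=\frac{1+\mu}\lambda=\frac\lambda{1-\mu}.
\]
Hence $V_1\ge(1+\mu)\kappa$ and $V_2\ge\lambda t$. With $\zeta(t-\kappa)=\xi^2/(t+\kappa)\le p$ and Eq.~(\ref{mubound}), this gives
\[
X_1\ge\nu^2+\kappa^2+\mu\kappa\tau,\qquad Z_1\ge\kappa t,\qquad Z_2\ge\lambda p^2\ge\xi p .
\]
Each of these three lower bounds is a nondecreasing function $Q(\tau)$ for which $Q/\nu^2$ is nonincreasing. Chebyshev's integral inequality gives $\av{Q/\nu^2}\av Q\ge\av{Q^2/\nu^2}$. Since $\kappa^2t^2+\xi^2p^2=\kappa^2\nu^2+p^4$, we obtain
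\[
D\ge\av{\nu^2}+3\kappa^2+2\mu\kappa\av\tau+p^4\av{\nu^{-2}} .
\]
On the other hand, $\mu p\le\kappa$ implies $N\le\av t^2+2\mu\kappa\av\tau+3\kappa^2$. Subtracting, and using $\nu^2=t^2-p^2$ with Eq.~(\ref{moments}), we find
\begin{equation}
D-N\ge1-p^2+\frac{p^4}{1+2p}=\frac{(p^2-p-1)^2}{1+2p}\ge0 .
\end{equation}
It follows that $\eta_c<1$. The estimate holds at each frequency separately, so this conclusion also holds at nonzero temperature.

\subsubsection{Lower bound}
Let $B_0$ and $H_0$ be the factors for $m=0$. The matrix $BH(B_0H_0)^{-1}$ is analytic and polynomially bounded for $\mathrm{Re}\,t>0$. On the imaginary axis its norm is at most one, by Eq.~(\ref{fact}) and $b/a\le\gamma^2/\xi^2$. The Phragm\'en-Lindel\"of principle extends this bound to the half-plane.

Up to phases, $X$ and $Z$ are the images under $BH$ of vectors that do not depend on $m$. Their lengths therefore cannot exceed those in Eq.~(\ref{perfXYZ}). As $\kappa^2t^2+\xi^2\tau^2\le p^2(\tau+\kappa)^2$, we have
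\[
|X|\le(\tau+2p)(\tau+\kappa),\qquad|Z|\le p\,(\tau+2p).
\]
Equation (\ref{moments}) now gives
\[
D\le(1+2\kappa)(6+2\kappa+4p+2\kappa p)+4p^2(1+p),\qquad N\ge(p+\tfrac32)^2+\kappa^2 .
\]
Along a ray $\kappa=cp$ of the $(\kappa,\xi)$ plane, with $0\le c\le1$, we therefore have
\begin{equation}
11N-D\ge\Pi(p)\equiv\tfrac{75}4+(29-14c)\,p+(7-10c+7c^2)\,p^2-4(1+c^2)\,p^3 .
\end{equation}
Only the last coefficient is negative. So $\Pi$ changes sign exactly once for $p>0$, at some point $p_0$.

Next we write $I=pK_1(p)J$, where $J$ is the mean of $1/B(t)$ with the weight $\sqrt{t^2-p^2}\,e^{-t}$ on $t>p$. As $p$ grows along the ray, $B(t)$ increases at fixed $t$, because $m(\xi)$ is nondecreasing. The weight also moves to larger $t$, where $1/B$ is smaller, because the ratio of the new weight to the old one increases with $t$. Since $\alpha(i\xi)$ is nonincreasing too, so is $\alpha J^2$. Hence
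\[
\int_0^\infty p\,\rd p\;\alpha I^2(11N-D)\ge(\alpha J^2)\big|_{p_0}\int_0^\infty p^3K_1^2(p)\,\Pi(p)\,\rd p .
\]
For $n=3,4,5,6$ the integrals $\int_0^\infty p^nK_1^2\,\rd p$ equal $2/3$, $45\pi^2/512$, $8/5$, and $1575\pi^2/4096$ \cite[6.576(4)]{GR}. With these values the integral on the right exceeds $33.6-28.2c-4c^2$, which is positive for $0\le c\le1$. Integration over all rays and over $x'$ gives $11\mathcal N>\mathcal D$.

We have thus shown that, at zero temperature,
\begin{equation}
\boxed{\;\tfrac1{11}<\eta_c<1\;}
\label{bounds}
\end{equation}
for every passive conductivity, every atomic spectrum, and every distance from the edge.

\subsubsection{Perfect reflector}
For $m=0$ the density of $\tau$ is exactly proportional to $\tau^{1/2}e^{-\tau}$, and $I\propto e^{-p}$. Equation (\ref{perfXYZ}) gives
\[
N=(p+\tfrac32)^2+3c^2p(p+1),\qquad D=\tfrac{15}4+3p+3p^2+4p^3+c^2(9p+11p^2+4p^3).
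\]
In the retarded limit the weight is $p\,e^{-2p}\rd p$ and $c^2$ averages to $1/2$. Then $N$ and $D$ average to $21/2$ and $42$, which reproduces the threshold $\eta_c=1/4$ of Ref.~\cite{Milton}. In the non-retarded limit $c=1$ and the weight is $e^{-2p}\rd p$. This gives $\eta_c=29/91$, as does the electrostatic potential of Ref.~\cite{EZ07}.

\section{SUMMARY}

Equations (\ref{main}) and (\ref{u}) give the Casimir-Polder potential near the edge of a sheet of any conductivity, over any layered substrate, with full retardation. They cover a metal film on a dielectric and a thin ledge overhanging a surface, and they contain the perfectly reflecting half-plane of Ref.~\cite{EZ09} as a limit. The sheet has been taken to have negligible thickness and a local, isotropic response.

For a free sheet, finite conductivity matters more at an edge than above a plane. The relative correction beyond the edge is of order $(\Lambda/\rho)\ln(\rho/\Lambda)$ for a plasma sheet and $\sigma^{-1}\ln\sigma$ for an Ohmic one.

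The repulsion known for ideal edges survives uniformly. At zero temperature, an atom whose normal polarizability is at least eleven times its parallel one is repelled close to the plane of any free half-plane, at any distance beyond the edge. An isotropic atom is always attracted there. We do not expect the constants in Eq.~(\ref{bounds}) to be optimal, although the perfect reflector shows that the lower one cannot be raised above $1/4$.

\begin{thebibliography}{99}
\bibitem{CP} H. B. G. Casimir and D. Polder, Phys. Rev. {\bf 73}, 360 (1948).
\bibitem{Brevik} I. Brevik, M. Lygren, and V. N. Marachevsky, Ann. Phys. (N.Y.) {\bf 267}, 134 (1998).
\bibitem{EZ07} C. Eberlein and R. Zietal, Phys. Rev. A {\bf 75}, 032516 (2007), arXiv:quant-ph/0611104.
\bibitem{EZ09} C. Eberlein and R. Zietal, Phys. Rev. A {\bf 80}, 012504 (2009), arXiv:0904.4785.
\bibitem{EZ12} C. Eberlein and R. Zietal, {\it Exact Casimir-Polder potentials: interaction of an atom with a conductor-patched dielectric surface}, arXiv:1208.2946.
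\bibitem{Levin} M. Levin, A. P. McCauley, A. W. Rodriguez, M. T. H. Reid, and S. G. Johnson, Phys. Rev. Lett. {\bf 105}, 090403 (2010).
\bibitem{Milton} K. A. Milton, E. K. Abalo, P. Parashar, N. Pourtolami, I. Brevik, and S. \AA. Ellingsen, Phys. Rev. A {\bf 83}, 062507 (2011), arXiv:1103.4386.
\bibitem{Shajesh} K. V. Shajesh and M. Schaden, Phys. Rev. A {\bf 85}, 012523 (2012), arXiv:1112.1348.
\bibitem{Emig} T. Emig and G. Bimonte, Phys. Rev. Lett. {\bf 130}, 200401 (2023).
\bibitem{Kristensen} P. T. Kristensen, B. Beverungen, F. Intravaia, and K. Busch, Phys. Rev. B {\bf 108}, 205424 (2023).
\bibitem{Senior} T. B. A. Senior, Radio Sci. {\bf 10}, 645 (1975).
\bibitem{Daniele} V. G. Daniele and R. S. Zich, {\it The Wiener-Hopf Method in Electromagnetics} (SciTech, 2014).
\bibitem{Margetis} D. Margetis, J. Math. Phys. {\bf 61}, 062901 (2020), arXiv:2005.14093.
\bibitem{Craster} R. V. Craster, A. V. Shanin, and E. M. Doubravsky, Proc. R. Soc. Lond. A {\bf 459}, 2475 (2003).
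\bibitem{Wylie} J. M. Wylie and J. E. Sipe, Phys. Rev. A {\bf 30}, 1185 (1984); {\bf 32}, 2030 (1985).
\bibitem{Barton} G. Barton, J. Phys. A {\bf 38}, 2997 (2005).
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007).
\end{thebibliography}

\end{document}
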